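\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tp}{\mathcal{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{An exact boundedness criterion for general rogue waves in the reverse time and $\mathcal{PT}$-symmetric nonlocal nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The boundedness of rogue waves in the reverse time nonlocal nonlinear Schr\"odinger (NLS) equation is studied at arbitrary order. The $N$-th order wave, which contains $N$ complex parameters, is expressed through the inverse of one Toeplitz matrix of size $2N+1$. It is proved that all waves whose parameters have given imaginary parts are bounded if and only if these imaginary parts lie in an explicit convex domain. Equivalently, one explicit Hermitian matrix must be positive definite. The greatest amplitude of these waves is found exactly, together with the wave that attains it. The same criterion is proved for the type-I rogue waves of the $\mathcal{PT}$-symmetric NLS equation. For the fundamental pattern, the collapse threshold is obtained at every order, and its large-order limit is expressed by the H\"ormander--Bernhardsson constant. A second-order wave with ten collapse points is also exhibited.
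\end{abstract}

\maketitle

\section{Introduction}

Nonlocal integrable equations couple the values of a field at mirror points of space or time. Ablowitz and Musslimani\cite{AM2013,AM2017} introduced the $\mathcal{PT}$-symmetric nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{PT}
\ri u_t(x,t)=u_{xx}(x,t)+2u^2(x,t)\,u^*(-x,t)
\end{equation}
and the reverse time NLS equation
\begin{equation}\label{RT}
\ri u_t(x,t)=u_{xx}(x,t)+2u^2(x,t)\,u(x,-t).
\end{equation}
Both are reductions of the AKNS system, and both are written here with the focusing sign.

In the local NLS equation, rogue waves are described by the Peregrine solution\cite{Peregrine} and its higher-order analogues.\cite{AAS,GLL,OY} These solutions are regular for all values of their parameters, because their denominators are determinants of positive definite matrices.\cite{OY,CMH} The fundamental wave of order $N$ has height $2N+1$.\cite{Height}

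This positivity is lost under a nonlocal reduction. Yang and Chen\cite{YC} derived $N$-th order rogue waves of Eq.~(\ref{RT}) with complex parameters $s_0,\dots,s_{N-1}$. For $N=1$ they found that the wave is bounded exactly when $|\im s_0|<1/2$. For $N=2,3$ they displayed bounded and collapsing examples, and they observed heights above $2N+1$. Yang and Yang\cite{YY1,YY2} constructed several families of rogue waves for Eq.~(\ref{PT}) and also found both kinds of behavior. When the parameters are large, the wave patterns have been related to Adler--Moser polynomials, both in the local equation\cite{YY3} and in Eq.~(\ref{PT}).\cite{WQMZQ} To our knowledge, however, the basic question has remained open at general order: which parameters give bounded waves, and how high can these waves be?

In this article, we determine for every $N$ the exact set $\Omega_N$ of vectors $\beta\in\mathbb{R}^N$ such that all rogue waves of Eq.~(\ref{RT}) with $\im s=\beta$ are bounded. It is the unit ball of an explicit norm, and membership in it is equivalent to the positivity of a Toeplitz matrix $H(\beta)$. The greatest height of these waves is the sum of the entries of $H(\beta)^{-1}$ (Theorem 1). The same set and the same height govern the type-I waves of Eq.~(\ref{PT}) (Theorem 2). For the fundamental pattern, we obtain a necessary and sufficient condition on the individual solution at every order.

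The starting point is a Toeplitz formula for the rogue waves. Sufficiency and the height then follow from a matrix inequality. Necessity is harder, since collapse need not occur at $t=0$. We prove it by combining convex duality with a count of the complex zeros of Adler--Moser polynomials.\cite{AdlerMoser} The tools taken from the Markov, Hamburger and trigonometric moment problems are classical.\cite{KN,Akhiezer}

\section{Bounded and collapsing rogue waves in the reverse time nonlocal NLS equation}

We first recall the solutions. Let
\begin{equation*}
h=1+\epsilon^2,\qquad \rho=\epsilon\sqrt{2+\epsilon^2},\qquad \delta=\tfrac12\ln(h+\rho),\qquad \theta=\sum_{j=0}^{N-1}s_j\epsilon^{2j},
\end{equation*}
so that $h=\cosh2\delta$ and $\rho=\sinh2\delta$. Put
\begin{equation}\label{AA}
A=\rho\,(x-2\ri ht+\theta),\qquad \tilde A=\rho\,(x+2\ri ht+\theta).
\end{equation}
The wave function and the adjoint wave function are
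\begin{equation*}
\phi=\frac1\epsilon\begin{pmatrix}\sinh(\delta+A)\\ \sinh(\delta-A)\end{pmatrix},\qquad
\psi=\frac1\epsilon\left(\sinh(\delta+\tilde A),\ \sinh(\delta-\tilde A)\right).
\end{equation*}
Square brackets will denote Taylor coefficients. For $0\le j,k<N$, let $X$ be the matrix with columns $[\epsilon^{2k}]\phi$, let $Y$ be the matrix with rows $[\epsilon^{2j}]\psi$, and set
\begin{equation*}
m_{jk}=[\epsilon'^{\,2j}\epsilon^{2k}]\ \frac{\psi(\epsilon')\phi(\epsilon)}{h(\epsilon')+h(\epsilon)},\qquad \Gamma=Xm^{-1}Y.
\end{equation*}
Theorem 3.1 of Ref.~\onlinecite{YC} states that
\begin{equation}\label{uN}
u_N(x,t)=e^{-2\ri t}\,(1+2\Gamma_{12})
\end{equation}
solves Eq.~(\ref{RT}) for all $s\in\mathbb{C}^N$. (The matrix used there is $-\ri m$.) Its denominator is the polynomial $\tau(x,t)=\mathrm{const}\cdot\det m$. We choose the constant so that $\tau=1$ when $A=\tilde A=0$.

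\subsection{Toeplitz representation of the rogue waves}

Introduce the variable $w=\tanh\delta$, for which
\begin{equation*}
h=\frac{1+w^2}{1-w^2},\qquad \rho=\frac{2w}{1-w^2}.
\end{equation*}
In terms of the spectral parameter $\lambda=\ri h$, we have $w^2=(\lambda-\ri)/(\lambda+\ri)$. This factor also underlies the expansions of Refs.~\onlinecite{OY,YY1} and the Riemann--Hilbert problem of Ref.~\onlinecite{BLM}. Both $A$ and $\tilde A$ are odd power series in $w$.

For a series $f(w)$, define the lower triangular Toeplitz matrix
\begin{equation*}
\Tp(f)=\left([w^{j-k}]f\right)_{0\le j,k\le 2N}.
\end{equation*}
We identify a vector $v$ with the polynomial $\sum v_jw^j$. Then $\Tp(f)$ is multiplication by $f$ modulo $w^{2N+1}$. The vector with all entries equal to one is denoted by $\one$, and the matrix that reverses the order of the entries by $R$. Their sizes will be clear from the context. Conjugation by $R$ transposes every Toeplitz matrix.

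\medskip
\textbf{Proposition 1.} \emph{For any two odd series $A$ and $\tilde A$, let}
\begin{equation}\label{M}
M=\tfrac12\left(\Tp(e^{-2A})+\Tp(e^{2\tilde A})^T\right).
\end{equation}
\emph{Then $\det M=\tau^2$, and wherever $\tau\neq0$,}
\begin{equation}\label{Toep}
u_N=e^{-2\ri t}\ \one^TM^{-1}\one .
\end{equation}

\emph{Proof.} Put $z=w^2$. The functions $C=\cosh A$ and $S=w^{-1}\sinh A$ are series in $z$. Define $\tilde C$ and $\tilde S$ in the same way from $\tilde A$. Since $\sinh\delta=\epsilon/\sqrt2$,
\begin{equation*}
\phi=\frac1{\sqrt2}\begin{pmatrix}C+S\\ C-S\end{pmatrix},\qquad
\frac1{h+h'}=\frac{(1-z)(1-z')}{2(1-zz')}.
\end{equation*}
Expand in $z$ instead of $\epsilon^2$, and multiply $\phi$ and $\psi$ by $\sqrt2/(1-z)$. This replaces $(X,Y,m)$ by $(XK_0,K_0^TY,K_0^TmK_0)$ with a constant invertible matrix $K_0$. Thus $\Gamma$ and $\tau$ do not change.

Let bold letters denote the $N\times N$ lower triangular Toeplitz matrices of these series in $z$. Now $m=\tilde\bC\bC^T+\tilde\bS\bS^T$. The first row of $X$ is $((\bC+\bS)\one)^T$, and the second column of $Y$ is $(\tilde\bC-\tilde\bS)\one$. Conjugating by $R$, we get
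\begin{equation}\label{W0}
\tau=\det W_0,\qquad \Gamma_{12}=\one^T(\bC+\bS)W_0^{-1}(\tilde\bC-\tilde\bS)^T\one,\qquad
W_0=\tilde\bC^T\bC+\tilde\bS^T\bS .
\end{equation}

Next we pass to size $2N+1$. Let $E=\Tp(e^A)$, $F=\Tp(e^{\tilde A})^T$, $W=FE$ and $J=\mathrm{diag}(1,-1,\dots,1)$. As $A$ and $\tilde A$ are odd, $JEJ=E^{-1}$ and $JFJ=F^{-1}$. Hence
\begin{equation*}
D:=\tfrac12(W+JWJ)=F^{-1}ME .
\end{equation*}
The matrix $D$ is the direct sum of the two blocks of $W$ with even and with odd indices.

Let $\iota$ be the $(2N+1)\times N$ matrix that selects the columns $1,3,\dots,2N-1$. Since $e^A=C+wS$, the matrix $E\iota$ has zero in row $0$, the matrix $\bC$ in the odd rows, and $\bS$ in the rows $2,4,\dots,2N$. The same holds for $F^T\iota$ with $\tilde\bC$ and $\tilde\bS$. Therefore the odd block of $W$ is $W_0$.

The symmetric involution $U=JR=RJ$ preserves the parity of indices, and $W^{-1}=UW^TU$. Since $\det W=1$, Jacobi's theorem on complementary minors shows that the even block of $W$ also has determinant $\tau$. This proves $\det M=\tau^2$.

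From (\ref{W0}) and $\one^TJ\one=1$ we have $1+2\Gamma_{12}=\one^T(I-2\Pi)J\one$, where
\begin{equation*}
2\Pi=2E\iota W_0^{-1}\iota^TF=ED^{-1}(I-J)F=M^{-1}(F^2-J).
\end{equation*}
Consequently,
\begin{equation*}
(I-2\Pi)J=M^{-1}+KJ,\qquad K=(I+E^2F^2)^{-1}(I-E^2F^2).
\end{equation*}
Conjugation by $U$ takes $E^2F^2$ to its inverse transpose, so $UKU=-K^T$. Since $U\one=J\one$, it follows that $\one^TKJ\one=-\one^TKJ\one=0$. This gives (\ref{Toep}).\eop

We also need two standard properties of the denominator (compare Refs.~\onlinecite{OY,YY2}). The proofs are included because the parameters here are complex.

\medskip
\textbf{Proposition 2.} \emph{(a) If $\tau$ has a real zero $(x_0,t_0)$, then $u_N(x,t_0)u_N(x,-t_0)$ has a double pole at $x_0$. In particular, $u_N$ is unbounded.}

\emph{(b) For each $t$, the polynomial $\tau(\cdot,t)$ has degree $N(N+1)$. If $\tau$ has no zero in $\mathbb{R}^2$, then for each real $t$ exactly half of these zeros lie in the upper half-plane.}

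\emph{Proof.} Apply the Cauchy--Binet formula to $\det W_0$. It gives a sum of products of the maximal minors of
\begin{equation*}
\left([w^{j-2k}]e^A\right)_{0\le j<2N,\ 0\le k<N}
\end{equation*}
with the corresponding minors for $\tilde A$. The part of highest degree in $(x,t)$ of $[w^j]e^A$ is $(2x-4\ri t)^j/j!$. So only the minor with rows $N,\dots,2N-1$ can reach the degree $N(N+1)/2$. After reversing and transposing it, we find that its leading coefficient is
\begin{equation}\label{Vand}
\det\left(1/(2i-1-j)!\right)_{1\le i\le N,\ 0\le j<N}\neq0.
\end{equation}
Indeed, multiplying row $i$ by $(2i-1)!$ produces a Vandermonde determinant. Hence
\begin{equation*}
\tau=c_N\,(x^2+4t^2)^{N(N+1)/2}+\text{terms of lower total degree},\qquad c_N\ne0.
\end{equation*}
As $t\to\infty$, half of the zeros satisfy $x/t\to2\ri$ and half satisfy $x/t\to-2\ri$. Continuity in $t$ proves (b).

For (a), note that $\phi_x=(h\sigma_3+Q)\phi$, where $\sigma_3=\mathrm{diag}(1,-1)$ and $Q=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The same equation holds for $\psi^T$. Let $X\mapsto X\Lambda$ represent multiplication of $\phi$ by $h$. Then
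\begin{equation*}
X_x=\sigma_3X\Lambda+QX,\quad Y_x=\Lambda^TY\sigma_3-YQ,\quad m_x=Y\sigma_3X,\quad \Lambda^Tm+m\Lambda=YX .
\end{equation*}
Thus $(\ln\tau)_x=\tr(\sigma_3\Gamma)$, and
\begin{equation}\label{logtau}
(\ln\tau)_{xx}=\tr\left(\Gamma^2-(\sigma_3\Gamma)^2+\sigma_3[Q,\Gamma]\right)=(1+2\Gamma_{12})(1+2\Gamma_{21})-1 .
\end{equation}
The change $t\to-t$ transposes $\Gamma$. So the right side equals $u_N(x,t)u_N(x,-t)-1$, and (a) follows.\eop

\subsection{The boundedness criterion and the sharp amplitude}

Let $\beta=(\im s_0,\dots,\im s_{N-1})$. We attach to it the real odd series
\begin{equation}\label{b}
b=\rho\sum_{j=0}^{N-1}\beta_j\left(\sqrt{1+\rho^2}-1\right)^j=\sum_{k\ge0}b_k\rho^{2k+1}.
\end{equation}
Thus $b_0=\beta_0$, $b_1=\beta_1/2$, $b_2=\beta_2/4-\beta_1/8$, and so on. The sign $\equiv$ will mean equality modulo $w^{2N+1}$, or equivalently modulo $\rho^{2N+1}$. Formula (\ref{b}) identifies $\mathbb{R}^N$ with the real odd series taken in this sense.

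Let $\mathcal{E}_N$ be the space of real even polynomials $P(\mu)=\sum_{k<N}P_k\mu^{2k}$. Define
\begin{equation}\label{norm}
\ell_b(P)=\sum_{k=0}^{N-1}(-1)^kb_kP_k,\qquad
\|\beta\|=\max_{0\ne P\in\mathcal{E}_N}\frac{2\,|\ell_b(P)|}{\int_0^1|P(\mu)|\,d\mu},\qquad
\Omega_N=\{\beta:\|\beta\|<1\}.
\end{equation}
The set $\Omega_N$ is bounded, open, convex and symmetric. Finally, define the Hermitian Toeplitz matrix
\begin{equation}\label{H}
H(\beta)=\tfrac12(B+B^\dagger),\qquad B=\Tp(e^{-2\ri b}).
\end{equation}

\medskip
\textbf{Theorem 1.} \emph{For every $N\ge1$ and $\beta\in\mathbb{R}^N$, the following statements are equivalent:}
\begin{enumerate}
\item[(i)] \emph{$\beta\in\Omega_N$;}
\item[(ii)] \emph{$H(\beta)$ is positive definite;}
\item[(iii)] \emph{every rogue wave (\ref{uN}) with $\im s=\beta$ is bounded on $\mathbb{R}^2$.}
\end{enumerate}
\emph{When they hold, all these waves satisfy}
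\begin{equation}\label{amp}
|u_N(x,t)|\le\mathcal{A}_N(\beta):=\one^TH(\beta)^{-1}\one .
\end{equation}
\emph{Equality holds if and only if $t=0$, $x=-\re s_0$ and $\re s_1=\dots=\re s_{N-1}=0$. One has $\mathcal{A}_N(0)=2N+1$, and $\mathcal{A}_N(\beta)>2N+1$ for $\beta\neq0$.}

\emph{If $\beta$ lies on the boundary of $\Omega_N$, the wave with $s=\ri\beta$ collapses at the origin.}
\medskip

The implication (iii)$\Rightarrow$(i) and the last assertion are proved in Sec.~\ref{sec:nec}. The other parts are proved here.

\emph{Proof of (i)$\Rightarrow$(ii).} If $f$ is holomorphic on the closed unit disk, then
\begin{equation*}
v^\dagger\Tp(f)v=\frac1{2\pi}\int_0^{2\pi}f(e^{\ri\chi})\,|v(e^{\ri\chi})|^2d\chi .
\end{equation*}
Also, $\re e^{-2\ri b}>0$ wherever $|\re b|<\pi/4$. These two facts give the following observation.

\begin{quote}
$(*)$ Suppose that $b\equiv b'$, where $b'$ is holomorphic in $|w|<1$ and $|\re b'|<\pi/4$ there. Then the matrix (\ref{H}) formed from $b(rw)$ is positive definite for every $0<r<1$.
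\end{quote}

By the Hahn--Banach theorem, for any $\beta$ there is a real function $\xi$ on $[0,1]$ with $\|\xi\|_\infty=\|\beta\|$ and $\ell_b(P)=\frac12\int_0^1\xi P\,d\mu$ on $\mathcal{E}_N$. In other words,
\begin{equation}\label{xi}
b\equiv b':=\frac12\int_0^1\frac{\rho\,\xi(\mu)}{1+\mu^2\rho^2}\,d\mu .
\end{equation}
For $\xi=1$ this integral equals
\begin{equation*}
\alpha:=\tfrac12\arctan\rho=\arctan w .
\end{equation*}
In the disk $|w|<1$, the real part of $\rho$ has the sign of $\re w$, and $|\rho|<1$ when $\rho$ is imaginary. Hence the kernel $(\rho^{-1}+\mu^2\rho)^{-1}$ is holomorphic there, and its real part has the sign of $\re w$. For $\beta\in\Omega_N$ we obtain $|\re b'|\le|\re\alpha|<\pi/4$.

Since $\Omega_N$ is open, the same argument applies to the series $b(w/r)$ for some $r<1$. Observation $(*)$ then gives $H(\beta)>0$.\eop

\emph{Proof of (ii)$\Rightarrow$(iii) and of the amplitude statements.} A bar on a series will denote conjugation of its coefficients. By (\ref{AA}),
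\begin{equation}\label{ab}
A=a+\ri b,\qquad \tilde A=\bar a+\ri b,
\end{equation}
where $a=\rho\,(x-2\ri ht+\sum_j\re s_j\,\epsilon^{2j})$. With $G=\Tp(e^{2a})$, formula (\ref{M}) becomes
\begin{equation*}
L:=2MG=B+G^\dagger B^\dagger G .
\end{equation*}
The Hermitian part of $L$ is $H+G^\dagger HG$, which is positive definite. So $L$ is invertible and $\tau\ne0$.

Put $v=L^{-1}\one$, $|v|_H^2=v^\dagger Hv$ and $\kappa=\mathcal{A}_N(\beta)^{1/2}$. By the Cauchy--Schwarz inequality,
\begin{equation*}
|v|_H^2+|Gv|_H^2=\re\,(v^\dagger\one)\le\kappa\,|v|_H .
\end{equation*}
Hence $|Gv|_H\le\kappa/2$, and Proposition 1 gives
\begin{equation*}
|u_N|=2\,|\one^TGv|\le2\kappa\,|Gv|_H\le\kappa^2 .
\end{equation*}
This proves (iii) and (\ref{amp}). If $a\equiv0$, then $M=H$ and equality holds.

Conversely, equality forces $v=\frac12H^{-1}\one$ and forces $Gv$ to be a multiple of $v$. Since $G$ is unipotent, $Gv=v$. Now $v$ is the unique vector of least $H$-norm among those with the same sum of entries. If $v_0$ were zero, the vector $(v_1,\dots,v_{2N},0)^T$ would have the same sum and, as $H$ is Toeplitz, the same norm. It would then equal $v$, giving $v=0$. So $v_0\ne0$, and $e^{2a}v\equiv v$ implies $a\equiv0$. This is the stated condition on $x$, $t$ and $\re s$.

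Finally, $H(0)=I$ gives $\mathcal{A}_N(0)=2N+1$, and $H(-\beta)=\overline{H(\beta)}$ shows that $\mathcal{A}_N$ is even. Let $0\ne\beta\in\Omega_N$, and consider $u_N(0,0)$ with $s=\zeta\beta$. This function of $\zeta$ is holomorphic and bounded on $|\im\zeta|\le1$. Its modulus is at most $\mathcal{A}_N(\beta)$ on both edges, and it is not constant by the equality case. The maximum principle for a strip, applied at $\zeta=0$, gives $2N+1<\mathcal{A}_N(\beta)$.\eop

\subsection{Derivation of the collapse condition}\label{sec:nec}

For an odd series $\vartheta=\sum\vartheta_j\rho^{2j+1}$, the Adler--Moser polynomials\cite{AdlerMoser} are, up to normalization,
\begin{equation*}
\Theta_k(\vartheta)=\det\left([\rho^{2i-1-j}]e^{\vartheta}\right)_{1\le i\le k,\ 0\le j<k},\qquad \Theta_0=1 .
\end{equation*}
We use three properties that can be read off from this determinant.
\begin{enumerate}
\item[(A1)] $\Theta_k(\vartheta)=0$ if and only if $e^\vartheta P(\rho)$ is even modulo $\rho^{2k}$ for some nonzero polynomial $P$ of degree less than $k$.
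\item[(A2)] $\Theta_k$ has real coefficients and is homogeneous of weight $k(k+1)/2$ when $\vartheta_j$ has weight $2j+1$. By (\ref{Vand}), it contains the monomial $\vartheta_0^{k(k+1)/2}$.
\item[(A3)] For $k\ge2$, the variable $\vartheta_{k-1}$ enters only the entry $(i,j)=(k,0)$, and $\partial\Theta_k/\partial\vartheta_{k-1}=\pm\Theta_{k-2}$.
\end{enumerate}

At $t=0$ the denominator splits into two such polynomials. This is a counterpart of the familiar Miura relation between one modified KdV solution and two KdV solutions.

\medskip
\textbf{Proposition 3.} \emph{At $t=0$ one has $\tau=c_N'\,\Theta_N(A+\ri\alpha)\,\Theta_N(A-\ri\alpha)$, where $c_N'\ne0$ depends only on $N$.}

\emph{Proof.} Here $\tilde A=A$. The matrices $\bC$ and $\bS$ commute, so $(\bC R+\ri\bS)(\bC-\ri R\bS)=RW_0$. Also $(\bC-\ri R\bS)^T=R(\bC R-\ri\bS)$. Hence
\begin{equation*}
\tau=\det(\bC R+\ri\bS)\,\det(\bC R-\ri\bS).
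\end{equation*}
Fix $\eta=\pm1$. To a polynomial $v(z)$ of degree less than $N$, attach
\begin{equation*}
V(w)=w\,(Rv)(w^2)+\ri\eta\,v(w^2).
\end{equation*}
The entries of $(\bC R+\ri\eta\bS)v$ are the coefficients of $w,w^3,\dots,w^{2N-1}$ in $e^AV$. As $v$ varies, $V$ runs through the $N$-dimensional space of polynomials of degree at most $2N-1$ that satisfy
\begin{equation*}
V(-w)=\ri\eta\,w^{2N-1}V(1/w).
\end{equation*}
Both $w\to-w$ and $w\to1/w$ change the sign of $\rho$. So this space is also parametrized by
\begin{equation*}
V=(1+\ri\eta'w)(1-w^2)^{N-1}P(\rho),\qquad \deg P<N,\quad \eta'=(-1)^N\eta .
\end{equation*}
Since $1+\ri\eta'w=\sqrt{1+w^2}\,e^{\ri\eta'\alpha}$, the series $e^AV$ equals $e^{A+\ri\eta'\alpha}P(\rho)$ times a fixed invertible even series. Thus $\bC R+\ri\eta\bS$ and the matrix defining $\Theta_N(A+\ri\eta'\alpha)$ differ only by changes of bases that do not depend on $A$.\eop

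We must therefore find the imaginary parts for which $\Theta_N$ never vanishes. For a real odd series $c=\sum c_k\rho^{2k+1}$, put
\begin{equation*}
\hat c(\omega)=\ri\,c(-\ri\omega)=\sum_k(-1)^kc_k\omega^{2k+1}.
\end{equation*}
Let $\cK\subset\mathbb{R}^N$ be the set of those $c$ for which there is a real even series $f(\omega)$, with $f(0)=1$, such that
\begin{equation}\label{Hankel}
g=fe^{2\hat c}=\sum_jg_j\omega^j\quad\text{has a positive definite Hankel matrix }(g_{j+k+1})_{0\le j,k<N}.
\end{equation}
Note that $2c_0=g_1>0$ on $\cK$. We write $\cl\cK$ for the closure of $\cK$.

\medskip
\textbf{Proposition 4.} \emph{(a) If $c\in\cK$, the polynomial $x\mapsto\Theta_N(x\rho+\ri c)$ has no real zero. It has $\lceil N/2\rceil$ more zeros in the lower half-plane than in the upper one.}

\emph{(b) If $\Theta_N(a+\ri c)\ne0$ for every real odd series $a$, then $c\in\cl\cK$ or $-c\in\cl\cK$.}

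\emph{(c) If $c\in\cl\cK$, then $\ell_c(P)\ge\int_0^\infty\min(P,0)\,d\mu$ for every $P\in\mathcal{E}_N$.}

\emph{Proof.} We begin with a computation used in both (a) and (b). Suppose that $a$ and $c$ are real odd series and that $e^{a+\ri c}P(\rho)$ is even modulo $\rho^{2k}$. Then so is $e^{-a+\ri c}\bar P(-\rho)$. Multiplying the two series and setting $\rho=-\ri\omega$, we find that
\begin{equation}\label{even}
e^{2\hat c}q\ \text{ is even modulo }\omega^{2k},\qquad\text{where } q(\omega)=|P(-\ri\omega)|^2\text{ for real }\omega .
\end{equation}
Moreover, if $P(-\ri\omega)=\sum_{j<k}v_j\omega^{k-1-j}$, then for any series $g$,
\begin{equation}\label{form}
[\omega^{2k-1}](gq)=\sum_{0\le i,j<k}g_{i+j+1}\,v_i\bar v_j .
\end{equation}

(a) Let $c\in\cK$ and $1\le k\le N$. If $\Theta_k(a+\ri c)=0$ for some real $a$, then (A1) and (\ref{even}) make (\ref{form}) vanish for some $v\ne0$. This contradicts (\ref{Hankel}). Hence $\Theta_k(a+\ri c)\ne0$ for all real $a$.

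Let $p_k(x)$ be the monic multiple of $\Theta_k(x\rho+\ri c)$. For $k\ge2$, add a real multiple of $\rho^{2k-1}$ to $x\rho$. By (A3), this shifts $p_k/p_{k-2}$ by an arbitrary real constant. Since the ratio can never be made zero, it is never real for real $x$. By (A2),
\begin{equation*}
p_k/p_{k-2}=(x+\ri c_0)^{2k-1}+O(x^{2k-4}),\qquad x\to\pm\infty,
\end{equation*}
and $c_0>0$. So the ratio stays in the upper half-plane, and its argument falls by $\pi$ along the real line. The same is true of $p_1=x+\ri c_0$. The argument of $p_N$ therefore falls by $\pi\lceil N/2\rceil$, which proves (a).

(b) Work in the space of real polynomials $q$ of degree at most $2N-2$. Let $\mathcal{V}$ be the subspace on which $e^{2\hat c}q$ is even modulo $\omega^{2N}$. Let $\mathcal{Q}$ be the open convex cone of polynomials that have exact degree $2N-2$ and are positive on $\mathbb{R}$.

Suppose that $q\in\mathcal{V}\cap\mathcal{Q}$. Write $q=|P(-\ri\omega)|^2$ with $\deg P=N-1$ and $P(0)\ne0$, and put
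\begin{equation*}
a+\ri c'=\tfrac12\ln\frac{P(-\rho)}{P(\rho)}
\end{equation*}
with real odd series $a$ and $c'$. Then $e^{a+\ri c'}P$ is even, so $\Theta_N(a+\ri c')=0$. By (\ref{even}), both $-2\hat c'$ and $-2\hat c$ equal the odd part of $\ln q$ modulo $\omega^{2N}$. Hence $c'\equiv c$, contrary to the hypothesis.

Thus $\mathcal{V}$ and $\mathcal{Q}$ are disjoint. Some nonzero linear functional then vanishes on $\mathcal{V}$ and is nonnegative on $\mathcal{Q}$. It is a combination of the $N$ functionals that define $\mathcal{V}$, so it has the form
\begin{equation*}
q\mapsto[\omega^{2N-1}](gq),\qquad g=fe^{2\hat c},\quad 0\ne f\in\mathcal{E}_N .
\end{equation*}
By (\ref{form}), the Hankel matrix of $g$ is positive semidefinite.

We claim that $f(0)\neq0$. Otherwise $N\ge2$ and $g_0=g_1=0$. In a semidefinite matrix, a zero diagonal entry forces its whole row to vanish. Applied to the rows $0,1,\dots,N-2$ in turn, this gives $g_1=\dots=g_{2N-2}=0$. Hence $f=0$, a contradiction.

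We may therefore assume $f(0)=\pm1$. If $f(0)=-1$, replace $g(\omega)$ by $-g(-\omega)$. This preserves semidefiniteness and replaces $(f,c)$ by $(-f,-c)$. Now add to $g$ a small positive multiple of $-\ln(1-\omega)$, whose Hankel matrix is the positive definite Hilbert matrix. The odd part of the logarithm of the new series defines a point of $\cK$ arbitrarily close to $\pm c$. This proves (b).

(c) By continuity it suffices to treat $c\in\cK$. A positive definite Hankel matrix of size $N$ is the moment matrix of a positive measure with $N$ atoms.\cite{Akhiezer} Call the atoms $\nu_1<\dots<\nu_N$ and their masses $\gamma_j$. Then, modulo $\omega^{2N}$,
\begin{equation*}
g=1+\sum_j\frac{\gamma_j\omega}{1-\nu_j\omega}=\prod_j\frac{1-\nu_j'\omega}{1-\nu_j\omega},\qquad \nu_1'<\nu_1<\nu_2'<\dots<\nu_N .
\end{equation*}
Here the $\nu_j'$ are the zeros of $1+\sum_j\gamma_j/(\mu-\nu_j)$, which interlace with its poles. Let $\mathcal{I}$ be the union of the disjoint intervals $(\nu_j',\nu_j)$. Then $\ln g=\int_{\mathcal{I}}\omega(1-\mu\omega)^{-1}d\mu$ modulo $\omega^{2N}$. Taking odd parts gives $\ell_c(P)=\frac12\int_{\mathcal{I}}P\,d\mu$. Since $P$ is even, (c) follows.\eop

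\emph{End of the proof of Theorem 1.} Suppose that $\|\beta\|\ge1$. Let $P_*$ attain the maximum in (\ref{norm}), with $\ell_b(P_*)>0$. Then the function $\xi$ in (\ref{xi}) equals $\|\beta\|\operatorname{sign}P_*$ almost everywhere. Replacing $s$ by $\bar s$ conjugates $\tau$ and changes the sign of $\beta$. So we may assume that $P_*>0$ just below $\mu=1$.

Let $\mu_1>\dots>\mu_d$ be the sign changes of $P_*$ in $(0,1)$. Then $0\le d\le N-1$. The polynomial $P_\circ=\prod_j(\mu^2-\mu_j^2)\in\mathcal{E}_N$ has the sign of $P_*$ almost everywhere on $(0,1)$, and it is positive for $\mu\ge1$.

(1) Let $\|\beta\|=1$. Formula (\ref{xi}) gives $b-\alpha\equiv\sum_j(-1)^j\arctan(\mu_j\rho)$. Hence
\begin{equation*}
e^{\ri(b-\alpha)}\prod_j\left(1-\ri(-1)^j\mu_j\rho\right)\equiv\prod_j\sqrt{1+\mu_j^2\rho^2},
\end{equation*}
which is even. By (A1) and Proposition 3, $\tau(0,0)=0$ for $s=\ri\beta$. By Proposition 2(a), this wave collapses at the origin.

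(2) Let $\|\beta\|>1$, and assume that (iii) holds. Then $\tau$ has no real zero for any choice of $\re s$. By Proposition 3, $\Theta_N(a+\ri(b\pm\alpha))\ne0$ for all real odd $a$. By Proposition 4(b), each of $b+\alpha$ and $b-\alpha$ lies in $\cl\cK$ or in $-\cl\cK$.

They cannot both lie in $\cl\cK$. Indeed, the two factors of $\tau(x,0)$ for $s=\ri\beta$ have no real zeros, so the count in Proposition 4(a) extends to them by continuity. Then $\tau(x,0)$ would have more zeros below the real axis than above it, contrary to Proposition 2(b). By conjugation, they cannot both lie in $-\cl\cK$.

The first coefficient of $b+\alpha$ exceeds that of $b-\alpha$, and first coefficients are nonnegative on $\cl\cK$. The only remaining possibility is that $b+\alpha\in\cl\cK$ and $\alpha-b\in\cl\cK$. However,
\begin{equation*}
\ell_{\alpha-b}(P_\circ)=\frac12\int_0^1\left(P_\circ-\|\beta\|\,|P_\circ|\right)d\mu<\int_0^\infty\min(P_\circ,0)\,d\mu .
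\end{equation*}
This contradicts Proposition 4(c). Hence (iii) fails whenever $\|\beta\|\ge1$.\eop

\subsection{Dynamics of the bounded and collapsing solutions}

\subsubsection{Fundamental pattern of arbitrary order}

The fundamental pattern has $s_1=\dots=s_{N-1}=0$. In this case the criterion applies to each solution separately. Define
\begin{equation}\label{yN}
y_N=\min\left\{\frac12\int_0^1|P(\mu)|\,d\mu:\ P\in\mathcal{E}_N,\ P(0)=1\right\}.
\end{equation}
Let $\mathcal{C}=0.5409288\ldots$ be the H\"ormander--Bernhardsson constant.\cite{HB,BORS} It is the best constant in the inequality $|f(0)|\le\mathcal{C}\|f\|_{L^1(\mathbb{R})}$ for entire functions of exponential type at most $\pi$.

\medskip
\textbf{Corollary 1.} \emph{The fundamental pattern of order $N$ is bounded if and only if $|\im s_0|<y_N$. In that range the wave stays bounded for all real $s_1,\dots,s_{N-1}$. Moreover,}
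\begin{equation}\label{lim}
y_N\ge\frac{\pi}{8N},\qquad \lim_{N\to\infty}(2N+1)\,y_N=\frac{\pi}{4\mathcal{C}}=1.4519\ldots
\end{equation}

\emph{Proof.} For $\beta=(y,0,\dots,0)$ we have $\ell_b(P)=yP(0)$, so $\|\beta\|=|y|/y_N$. Theorem 1 settles the cases $|y|\le y_N$.

By symmetry it remains to treat $y>y_N$. Let $\tau^0$ be the denominator for $s=0$. It has no real zero, so half of the zeros of $\tau^0(\cdot,0)$ lie in the upper half-plane. One of them is $\ri y_N$, by Theorem 1. Hence fewer than half lie above the line $\im x=y$. By Proposition 2, $\tau(x,t)=\tau^0(x+s_0,t)$ has a real zero, and the wave is unbounded.

The proof of (\ref{lim}) is a standard scaling argument for Nikolskii constants (compare Ref.~\onlinecite{LL}). Put $p(\chi)=P(\sin\chi)\cos\chi$. Then $4y_N$ is the minimum of $\int_{-\pi/2}^{\pi/2}|p|$ over all $p=\sum_{k<N}\hat p_k\cos(2k+1)\chi$ with $p(0)=1$. An extremal $p$ has $|\hat p_k|\le8y_N/\pi$, which gives the inequality.

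Let $n=2N+1$. The infimum of $\|f\|_{L^1}$ over entire functions of type at most $1$ with $f(0)=1$ is $\pi/\mathcal{C}$. It is approached by real even functions that are $O(x^{-2})$ on $\mathbb{R}$. For such an $f$, put $p(\chi)=\sum_{k\in\mathbb{Z}}(-1)^kf(n(\chi+k\pi))$. By Poisson summation, $p$ contains only odd frequencies less than $n$. Also $p(0)\to1$ and $\int_{-\pi/2}^{\pi/2}|p|\le\|f\|_{L^1}/n$. Hence $\limsup4ny_N\le\pi/\mathcal{C}$.

The bound on $\hat p_k$ now shows that the extremal polynomials are uniformly bounded on $\mathbb{R}$. Thus $|p(\zeta/n)|\le\mathrm{const}\cdot e^{|\im\zeta|}$. Any subsequence has a further subsequence along which $p(\zeta/n)$ converges to a function $f$ of type at most $1$ with $f(0)=1$. Fatou's lemma gives $\liminf4ny_N\ge\pi/\mathcal{C}$.\eop

The inequality in (\ref{lim}) already covers all the nonsingular examples for Eq.~(\ref{RT}) displayed in Ref.~\onlinecite{YC}. In particular, the central heights $3.26667$, $6.52338$ and $12.4318$ reported there for $s_0=\ri/8$ are global maxima. No real choice of the other parameters can exceed them.

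\subsubsection{Second-order rogue waves}

For $N=2$, the boundary of $\Omega_2$ is obtained from (\ref{xi}) with $\xi=\pm\operatorname{sign}(\mu_1-\mu)$ and $0\le\mu_1\le1$. This gives $2\beta_0=\pm(2\mu_1-1)$ and $12\beta_1=\pm(4-8\mu_1^3)$. Therefore
\begin{equation*}
\Omega_2=\left\{\beta:\ (1-2\beta_0)^3-4<12\beta_1<4-(1+2\beta_0)^3\right\}.
\end{equation*}
The first two thresholds are $y_1=1/2$, in agreement with Ref.~\onlinecite{YC}, and $y_2=(4^{1/3}-1)/2$.

With $\hat x=2(x+s_0)$ and $\hat t=4t$, the second-order denominator of Ref.~\onlinecite{YC} can be written as
\begin{equation}\label{tau2}
9\tau=(\hat x^3-3\hat x\hat t^2-3\hat x-12s_1)^2+(\hat t^3-3\hat x^2\hat t+9\hat t)^2+9(1+\hat x^2+\hat t^2)^2 .
\end{equation}
This formula shows why statement (iii) concerns all real parts at once. Take $s_0=0$ and fix any $\beta_1$. At a real zero, the last two terms must add up to $144\beta_1^2$, which confines $(x,t)$ to a bounded set. The first bracket must also be purely imaginary. So the wave is nonsingular when $|\re s_1|$ is large, even if $\beta\notin\Omega_2$.

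Six was the largest number of singular peaks found at second order in Ref.~\onlinecite{YC}. More can occur.

\medskip
\textbf{Proposition 5.} \emph{The second-order wave with $s_0=\ri\sqrt3/2$ and $s_1=0$ collapses at exactly ten points.}

\emph{Proof.} Put $\zeta=\hat x^2=4x^2-3+4\sqrt3\,\ri x$ and $\nu=16t^2$. Then
\begin{equation*}
9\tau=(\zeta+\nu)^3+3(\zeta-3\nu)^2+27\zeta+99\nu+9 .
\end{equation*}
On $x=0$ this equals $\nu^3+18\nu^2+180\nu-72$. There is one nonnegative root, it lies in $(0,1)$, and it gives two zeros.

For $x\ne0$, put $Z=4x^2-3+\nu$. The condition $\im\tau=0$ is equivalent to
\begin{equation}\label{Z}
64t^2=(Z+1)(Z-3),\qquad 16x^2=15+6Z-Z^2 .
\end{equation}
The condition $\re\tau=0$ then becomes
\begin{equation*}
3Z^4-8Z^3-18Z^2-144Z-153=0 .
\end{equation*}
This quartic has one positive root by Descartes' rule, and it is decreasing for $Z<0$. Its signs at $Z=-3/2,-1,3,6$ are $+,-,-,+$. So it has exactly two real roots, and both make the right sides of (\ref{Z}) positive. They give eight more zeros.

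All ten zeros are simple in $x$. Indeed, $d\zeta/dx\ne0$. For $x\ne0$, the number $\zeta$ is a nonreal root of a real cubic. For $x=0$, we have $9\,\partial_\zeta\tau=3\nu^2-36\nu+36>0$. Thus $u_2(\cdot,\pm t_0)$ has at most a simple pole at each zero $(x_0,t_0)$, and Proposition 2(a) shows that both poles are present.\eop

\section{Rogue waves in related equations}

\subsection{The $\mathcal{PT}$-symmetric nonlocal NLS equation}

By Theorem 1 of Ref.~\onlinecite{YY1}, the type-I rogue waves of Eq.~(\ref{PT}) are given by (\ref{uN}) with
\begin{equation*}
A=\rho\Big(x-2\ri ht+\ri\sum_{j<N}s_j\epsilon^{2j}\Big),\qquad
\tilde A=\rho\Big(x+2\ri ht+\ri\sum_{j<N}r_j\epsilon^{2j}\Big).
\end{equation*}
Here the $2N$ parameters $s_j$ and $r_j$ are real. Under this reduction, the right side of (\ref{logtau}) equals $u_N(x,t)u_N^*(-x,t)-1$. So a real zero of $\tau$ again makes the wave unbounded.

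\medskip
\textbf{Theorem 2.} \emph{All $N$-th order type-I rogue waves of Eq.~(\ref{PT}) with $(s+r)/2=\beta$ are bounded if and only if $\beta\in\Omega_N$. In that case their greatest amplitude is $\mathcal{A}_N(\beta)$.}

\emph{Proof.} The decomposition (\ref{ab}) holds with $a=\rho\,(x-2\ri ht+\frac\ri2\sum_j(s_j-r_j)\epsilon^{2j})$. The proof of (\ref{amp}) used nothing else about $a$. So for $\beta\in\Omega_N$ the bound holds, and it is attained at the origin when $s=r$. If $\|\beta\|=1$, the wave with $s=r=\beta$ collapses by Theorem 1.

It remains to show that $\|\beta\|\le1$ when all the waves are bounded. Let $V(w)$ have degree $2N-1$, with $V(0)\ne0$, and put $V^R=w^{2N-1}V(1/w)$. If
\begin{equation}\label{kernel}
e^{2A}\equiv\frac{V(w)}{V(-w)},\qquad e^{2\tilde A}\equiv\frac{V^R(-w)}{V^R(w)},
\end{equation}
then $\Tp(e^{-2A})V=V(-w)$ and $\Tp(e^{2\tilde A})^TV=R\,\Tp(e^{2\tilde A})RV=-V(-w)$. Hence $MV=0$ and $\tau=0$.

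Put $\omega=\ri w$, and take $V=v(\omega)$ with real coefficients. The series $A$ and $\tilde A$ defined by (\ref{kernel}) then have imaginary coefficients in $w$. So they occur at $x=t=0$ for suitable real $s$ and $r$. They satisfy $A+\tilde A\equiv2\ri b$ exactly when
\begin{equation}\label{pal}
e^{-2\ri b}\,p\ \text{ is even modulo }\omega^{2N},\qquad p(\omega)=\omega^{2N-1}v(\omega)v(1/\omega).
\end{equation}
Note that $e^{-2\ri b}$ is a real series in $\omega$.

Consider the space of real polynomials $p$ with $p(\omega)=\omega^{4N-2}p(1/\omega)$. Those for which $\omega^{1-2N}p>0$ on the unit circle form an open convex cone. By the Fej\'er--Riesz theorem, they factor as in (\ref{pal}). The evenness condition defines a subspace, on which $p(0)$ does not vanish identically. If this subspace met the cone, it would do so at a point with $p(0)\ne0$, and one of the waves would collapse. So the two sets are disjoint.

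As in Proposition 4(b), separation gives a series $g=fe^{-2\ri b}$, with $0\ne f\in\mathcal{E}_N$, such that
\begin{equation*}
[\omega^0]\left(g(\omega)v(\omega)v(1/\omega)\right)\ge0\qquad\text{for all real }v\text{ of degree less than }2N .
\end{equation*}
This says that the Hermitian part of the $2N\times2N$ lower triangular Toeplitz matrix of $g$ is positive semidefinite. Since $f\ne0$, it follows that $g(0)>0$. By the Carath\'eodory--Toeplitz theorem,\cite{Akhiezer} $g$ agrees modulo $\omega^{2N}$ with a holomorphic function $g_*$ that has positive real part in the unit disk. Then
\begin{equation*}
b\equiv\frac\ri4\left(\ln g_*(\omega)-\ln g_*(-\omega)\right),
\end{equation*}
and the real part of the right side has modulus less than $\pi/4$. By $(*)$ and Theorem 1, the series $b(r'w)$ belongs to $\Omega_N$ for every $0<r'<1$. Letting $r'\to1$ gives $\|\beta\|\le1$.\eop

\subsection{The local NLS equation and the nonlocal Davey--Stewartson equations}

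The rogue waves of the local NLS equation\cite{GLL} correspond to $\tilde A=\bar A$. Replacing $x$ by $x+\ri y$ gives (\ref{ab}) with $b=y\rho$. Hence every local rogue wave of order $N$ is holomorphic in the strip $|\im x|<y_N$, for all parameters and all real times. In this strip it obeys (\ref{amp}) with $\beta=(\im x,0,\dots,0)$. The fundamental wave shows that neither the strip nor the bound can be improved.

The reverse time Davey--Stewartson (DS) equations are
\begin{equation*}
\ri q_t+\tfrac12\gamma^2q_{xx}+\tfrac12q_{yy}+(\sigma q\check q-\varphi)q=0,\qquad
\varphi_{xx}-\gamma^2\varphi_{yy}=2\sigma(q\check q)_{xx},
\end{equation*}
where $\check q=q(x,y,-t)$ and $\gamma^2,\sigma=\pm1$. Choose real $k$ and $l$ with $l^2-\gamma^2k^2=\sigma$ and $\Delta=l^2+\gamma^2k^2\ne0$. Substitution shows that the usual one-dimensional reduction
\begin{equation*}
q=e^{-\ri\Delta t}\,u_N\!\left(kx+ly,\,-\Delta t/2\right),\qquad \varphi=\Delta-2\gamma^2k^2q\check q
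\end{equation*}
gives a solution whenever $u_N$ solves Eq.~(\ref{RT}). Theorem 1 and Corollary 1 apply to these line waves without change. In particular, the DS-II equation ($\gamma^2=-1$, $\sigma=1$) has bounded and collapsing line rogue waves of every order. The existence of such higher-order DS-II waves was asked about in Ref.~\onlinecite{YC}. This answer concerns only waves that depend on one spatial direction.

\section{Summary and discussion}

We have found, at every order, the exact range of imaginary parameters that guarantees bounded rogue waves in the reverse time nonlocal NLS equation. It is the convex domain (\ref{norm}), and it can be tested with the single matrix (\ref{H}). The same matrix gives the greatest amplitude, which extends the height $2N+1$ of the local equation. The same criterion and amplitude hold for the type-I waves of the $\mathcal{PT}$-symmetric equation.

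For the fundamental pattern, the admissible imaginary shift decreases like $1/N$, with a coefficient fixed by the H\"ormander--Bernhardsson constant. Littmann\cite{Littmann} has recently connected this constant with a Painlev\'e equation, and rogue waves of large order are described by the Painlev\'e-III hierarchy.\cite{BLM} Corollary 1 links the extremal problem to the rogue waves already at finite order.

Several questions are not settled here. For $\beta\notin\Omega_N$ some waves collapse, but we have not described in general which real parts produce the collapse. The greatest number of collapse points is unknown, although Proposition 5 shows that it can exceed $N(N+1)$. The other families of Refs.~\onlinecite{YY1,YY2} and the DS waves that depend on both spatial directions also lie outside the present criterion.

\end{document}
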